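\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
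\newcommand{\gt}{\mathbin{\hat\otimes}}

\title[Long-distance expansion of the mutual information]{The Long-Distance Expansion of the Mutual Information for Graded-Local Conformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motivated by a prediction of Calabrese, Cardy and Tonni and its extensions to higher dimensions, we study the vacuum mutual information of two distant regions for graded-local conformal nets. For every net whose partition function is finite at some temperature, in any dimension, we prove that it has a complete asymptotic expansion in powers of the distance, and that for two balls the leading term is the predicted universal one. All terms below three times the lowest scaling dimension are computed from the partition function. For local diffeomorphism-covariant nets over $S^1$ no hypothesis is needed. There we show moreover that the $n$-th coefficient grows at most like $C^n(2n)!$, and that the suitably truncated series is exponentially accurate. The proof truncates nonpositive functionals so that they become dominated by a state.
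\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local algebras of a quantum field theory are of type III, so a single region has no entropy. Two separated regions do have a mutual information, namely Araki's relative entropy between the vacuum and the product of its two restrictions. In a conformal theory its decay at large distance is expected to be universal. For two balls of radii $R_1,R_2$ whose centres have distance $r\to\infty$, the prediction is
\begin{equation}\label{eq:prediction}
I\;\simeq\; d_1\,\frac{\sqrt\pi}{4}\,\frac{\Gamma(2h_1+1)}{\Gamma(2h_1+\frac32)}\,\Big(\frac{R_1R_2}{r^2}\Big)^{2h_1},
\end{equation}
where $h_1$ is the lowest nonzero scaling dimension and $d_1$ its multiplicity. This was found in two dimensions by Calabrese, Cardy and Tonni \cite{CCT}. It was extended to higher dimensions by Cardy \cite{Car} and by Ag\'on and Faulkner \cite{AF}, and to arbitrary spin and shape by Casini, Test\'e and Torroba \cite{CTT}. It is supposed to be the first term of an expansion to which all fields of the theory contribute, cf.\ \cite{Hea,CCT,ACGP}.

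These derivations use the replica trick. One expands the R\'enyi entropies of integer order $n$, continues each term separately to $n=1$, and assumes that the outcome is an expansion of $I$. Ugajin \cite{Uga} obtained the leading term also by a formal expansion of the logarithm of the density matrix. Neither method controls the remainder. The difficulty is a real one, since the terms of the operator product expansion are unbounded perturbations of the product state.

On the rigorous side, Longo and Xu \cite{LX} computed the mutual information of chiral free fermions. Hollands and Sanders \cite{HS} bounded several entanglement measures by nuclearity indices, and Panebianco and Wegener \cite{PW} studied the finiteness of the mutual information under modular nuclearity. Recently Henriques and Tener \cite{HT2} proved the trace class condition for all local diffeomorphism-covariant nets over $S^1$, and Xu \cite{Xu} used it to relate the mutual information to the global index. We are not aware of a proof of \eqref{eq:prediction} for general interacting theories, even in the chiral case.

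This leaves the following questions:
\begin{itemize}
\item[(1)] Does \eqref{eq:prediction} hold for general conformal nets, in every dimension?
\item[(2)] Is there an asymptotic expansion to all orders, and which functions of the distance occur in it?
\item[(3)] How fast can its coefficients grow, and how accurately does it determine the mutual information?
\end{itemize}

We share with Hillier \cite[App.~A]{Hil} the idea of dominating nonpositive functionals by a state. In order to control a nonpositive quasi-free functional on the CAR algebra, he splits its covariance into a truncation, which defines a state, and a trace-class rest, and then dominates the functional by a state. Our argument resembles this scheme, although his theorem itself does not apply. The terms of the operator product expansion are nonpositive normal functionals on the algebra of the two regions. We split each of them into a truncation, which is dominated by a multiple of the product state, and a very small rest. The truncated series is then a state whose relative entropy depends analytically on the perturbation. An interacting theory has no covariance operator to truncate, and we use the semigroup of dilations instead.

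Section \ref{sec:gen} contains the setting, the truncation, and a general expansion theorem for the relative entropy. In Section \ref{sec:exp} we answer the first two questions for all nets whose partition function is finite at some temperature, cf.\ Theorem \ref{th:main}: formula \eqref{eq:prediction} is true, there is an expansion to all orders, and only powers occur, without logarithms. We also treat regions of arbitrary shape. Section \ref{sec:S1} deals with the third question for local nets over $S^1$, cf.\ Theorem \ref{th:gevrey}. The general expansion theorem, which is independent of conformal nets, is proved in Appendix \ref{app:entropy}, and a quantitative version of the truncation in Appendix \ref{app:proofs}.

Let us also say what is not done. Outside the case of local nets over $S^1$, the finiteness of the partition function remains a hypothesis. The coefficients beyond the quadratic order are obtained as limits of modular integrals, and we do not evaluate them in closed form. Finally, we bound the growth of the coefficients from above but do not decide whether the series diverges.

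\section{General aspects of the mutual information}\label{sec:gen}

\subsection*{Preliminaries and notation}

Let $\cR$ be a von Neumann algebra on $\H$ with closed unit ball $\cR_1$, cyclic and separating unit vector $\Omega$, vector state $\omega$ and modular objects $\Delta,J$. We put
\[
\iota(a):=\Delta^{1/4}a\Omega,\qquad \phi_\xi(a):=\langle\xi,\iota(a)\rangle,\qquad a\in\cR,\ \xi\in\H .
\]
We recall a few facts from \cite[Sec.~2.5]{BR}. The map $\iota$ is an injective contraction with dense range, it is continuous from the $\sigma$-weak to the weak topology, and $J\iota(a)=\iota(a^*)$. Hence $\phi_\xi$ is normal, $\|\phi_\xi\|\le\|\xi\|$, and $\phi_\Omega=\omega$. The functional $\phi_\xi$ is hermitian iff $J\xi=\xi$. It is positive iff $\xi$ lies in the selfdual cone $\cP$, the closure of $\iota(\cR_+)$. Every $J$-invariant vector is the difference of two orthogonal elements of $\cP$.

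For $b=b^*\in\cR$ we have $\phi_{\iota(b)}(a)=\langle JbJ\Omega,a\Omega\rangle$. By the Radon--Nikodym theorem in the commutant, a hermitian functional $\psi$ therefore satisfies
\begin{equation}\label{eq:domination}
-\lambda\omega\le\psi\le\lambda\omega\quad\Longleftrightarrow\quad \psi=\phi_{\iota(b)}\ \text{ for some } b=b^*\in\lambda\cR_1 .
\end{equation}
We write
\[
\cR_0:=\{b\in\cR: b=b^*,\ \omega(b)=0\},\qquad \H_0:=\{\xi\in\H:J\xi=\xi,\ \langle\Omega,\xi\rangle=0\}.
\]
If $\xi\in\H_0$ and $\Omega+\xi\in\cP$, then $\omega+\phi_\xi$ is a normal state, and we denote its relative entropy \cite{OP} by
\[
F(\xi):=S(\omega+\phi_\xi\,\|\,\omega).
\]

Let us turn to nets. Spacetime is either $S^1=\R\cup\{\infty\}$ (the chiral case) or the Einstein cylinder of dimension $d\ge2$, which contains Minkowski space. In the chiral case double cones are intervals. A \emph{graded-local conformal net} $\A$ is an isotonous family of von Neumann algebras on $\H$, indexed by double cones. It is covariant under a positive energy representation $U$ of the universal cover of the conformal group (of the M\"obius group in the chiral case), with vacuum vector $\Omega$. Its grading unitary $\hat\Gamma$ fixes $\Omega$, commutes with $U$ and normalizes the local algebras. The case $\hat\Gamma=\unit$ of local nets is included. We write $Z:=(\unit-\rmi\hat\Gamma)/(1-\rmi)$, and $L_0$ for the conformal Hamiltonian, whose eigenvalues are the scaling dimensions.

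Let $O$ be the double cone over the unit ball and $O'$ its causal complement. Put $M:=\A(O)$ and $M^c:=\A(O')$. When dealing with nets, $\Delta,J,\iota$ refer to $(M,\Omega)$. Let $D(y)$ be the unitary implementing the dilation by $y>0$, and $\alpha_y:=\Ad D(y)$, so that $\alpha_y(M)\subset M$ for $y\le1$. We use the following properties.
\begin{itemize}
\item[-] \emph{Vacuum.} $\Omega$ is cyclic and separating for every local algebra, and $\ker L_0=\C\Omega\neq\H$.
\item[-] \emph{Twisted duality.} $M^c=ZM'Z^*$. In particular, homogeneous elements of $M$ and $M^c$ anticommute if both are odd and commute otherwise, and the modular operator of $M^c$ is $\Delta^{-1}$.
\item[-] \emph{Bisognano--Wichmann property.} $\Delta^{\rmi t}$ implements the standard conformal flow of $O$. Thus $\Delta^{\rmi t}$, $D(y)$ and $\rme^{\rmi tL_0}$ generate a positive energy representation of the universal cover of the M\"obius group of the time axis.
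\end{itemize}
They follow from the usual axioms for local nets \cite{BGL} and for graded-local nets over $S^1$ \cite{CKL}, and we regard them as part of the definition.

Buchholz, D'Antoni and Longo \cite[Sec.~3]{BDL} showed that in such a M\"obius representation the closure of $\Delta^{1/4}D(y)\Delta^{-1/4}$ is $y^{L_0}$, for $0<y\le1$. Hence
\begin{equation}\label{eq:BDL}
\iota(\alpha_y(a))=y^{L_0}\iota(a),\qquad a\in M,\ 0<y\le1 .
\end{equation}
Taking adjoints of $a$ shows that $J$ commutes with $L_0$. Our only additional hypothesis is
\begin{itemize}
\item[$(T)$] $\chi(y_0)<\infty$ for some $y_0\in(0,1)$, where $\chi(q):=\tr q^{L_0}$.
\end{itemize}
We denote the nonzero eigenvalues of $L_0$ by $h_1<h_2<\dots$ and their multiplicities by $d_1,d_2,\dots$

\medskip
\noindent\textbf{Convention.} Scalar products are linear in the second variable. We write $g(y)\sim\sum_s c_sy^s$ if, for every $A>0$, only finitely many exponents $s$ are smaller than $A$, and $g(y)=\sum_{s<A}c_sy^s+O(y^A)$ as $y\downarrow0$. For vector-valued $g$ this is understood in norm.

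\subsection*{The mutual information}

For $a\in M$ and $c\in M^c$, with $c$ homogeneous of degree $|c|\in\{0,1\}$, put
\[
a\gt c:=a\hat\Gamma^{|c|}\otimes c\in B(\H\otimes\H).
\]
These operators span a copy of the algebraic graded tensor product of $M$ and $M^c$. Let $\M$ be its weak closure and $\tilde\Omega:=\Omega\otimes\Omega$. Since $(a\gt c)\tilde\Omega=a\Omega\otimes c\Omega$, the vector $\tilde\Omega$ is cyclic for $\M$ and defines the product state $\tilde\omega$.

For homogeneous $a,c$ we have $(a\gt c)^*\tilde\Omega=(-1)^{|a||c|}a^*\Omega\otimes c^*\Omega$. So on the algebraic tensor product the map $x\tilde\Omega\mapsto x^*\tilde\Omega$ is an antiunitary times $\Delta^{1/2}\otimes\Delta^{-1/2}$, restricted to a core. It follows that $\tilde\Omega$ is separating, with modular operator $\tilde\Delta=\Delta\otimes\Delta^{-1}$. The corresponding embedding is
\begin{equation}\label{eq:product}
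\tilde\iota(a\gt c)=\iota(a)\otimes\iota^c(c),\qquad\text{where }\ \iota^c(c):=\Delta^{-1/4}c\Omega .
\end{equation}

By graded locality, $a\gt c\mapsto\alpha_y(a)c$ is a *-homomorphism on the algebraic tensor product, for $0<y<1$. Thus
\[
\omega_y(a\gt c):=\langle\Omega,\alpha_y(a)c\,\Omega\rangle
\]
is a state there. We shall see that it extends to a normal state on $\M$ for small $y$.

\begin{definition}
The \emph{mutual information} of $yO$ and $O'$ is $I(y):=S(\omega_y\|\tilde\omega)$.
\end{definition}

This is the usual definition, with $\A(yO)$ identified with $M$ by $\alpha_y$. Consider two balls in a time slice, with radii $R_1,R_2$ and centres at distance $r>R_1+R_2$. Their double cones are conformally equivalent to the pair $(yO,O')$ with
\begin{equation}\label{eq:y}
y+\frac1y=\frac{r^2-R_1^2-R_2^2}{R_1R_2},\qquad\text{so that }\ y=\frac{R_1R_2}{r^2}\big(1+O(r^{-2})\big).
\end{equation}
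In the chiral case the usual cross ratio of the two intervals is $x=4y/(1+y)^2$.

\subsection*{Tame functionals}

If $v\ne0$ is an eigenvector of $L_0$ with eigenvalue $h>0$, then $v\notin\iota(M)$. Indeed, $v=\iota(b)$ would give $\alpha_y(b)=y^hb$ by \eqref{eq:BDL}, whereas $\alpha_y$ is isometric. In view of \eqref{eq:domination}, the functional $\phi_v$ is thus not dominated by any multiple of $\omega$. The following weaker property will be enough.

\begin{definition}
A vector $\xi\in\H$ is \emph{tame} for $\cR$ if, for every $m$, its distance from $\iota(\lambda\cR_1)$ is $O(\lambda^{-m})$ as $\lambda\to\infty$. We write $\T(\cR)$ for the real vector space of tame vectors in $\H_0$. A \emph{truncation} of $\xi\in\T(\cR)$ is a family $(b_\lambda)_{\lambda\ge1}$ in $\cR_0$ with $\|b_\lambda\|=O(\lambda)$ and $\|\iota(b_\lambda)-\xi\|=O(\lambda^{-m})$ for every $m$.
\end{definition}

Every $\xi\in\T(\cR)$ has a truncation. Indeed, the replacement
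\begin{equation}\label{eq:realpart}
b\mapsto \tfrac12(b+b^*)-\omega\big(\tfrac12(b+b^*)\big)\unit\in\cR_0
\end{equation}
at most doubles $\|b\|$, and it does not increase the distance of $\iota(b)$ from any vector in $\H_0$.

\begin{proposition}\label{prop:tame}
Assume $(T)$. Then every eigenvector of $L_0$ is tame both for $M$ and for $M^c$.
\end{proposition}

The argument is modelled on the proof that eigenfunctions of a compact symmetric Markov semigroup lie in all $L^p$-spaces with $p<\infty$, cf.\ \cite[Sec.~1.6]{Dav}.

\begin{proof}
Let $B$ be the closed unit ball of $\H$ and $T:=2^{-L_0}$. The operator $T$ is compact and $\iota(M)$ is dense. So for every $0<\eps\le\frac12$ there is $R$ with
\[
TB\subset\iota(RM_1)+\eps B .
\]
By \eqref{eq:BDL}, $T\iota(M_1)\subset\iota(M_1)$. Induction therefore gives
\[
T^nB\subset\iota\big(R(1+\eps+\dots+\eps^{n-1})M_1\big)+\eps^nB\subset\iota(2RM_1)+\eps^nB .
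\]
Let $v$ be a unit eigenvector with eigenvalue $h>0$. Given $m$, choose $\eps\le2^{-h(m+1)}$. Then $v=2^{nh}T^nv$ has distance at most $2^{-nhm}$ from $\iota(2^{nh+1}RM_1)$, for every $n$. Hence $v$ is tame for $M$.

For $b\in M$, the operator $c:=ZJbJZ^*$ lies in $M^c$, with $\|c\|=\|b\|$ and $\iota^c(c)=ZJ\iota(b)$. The antiunitary $ZJ$ preserves every eigenspace of $L_0$, so the statement for $M^c$ follows.
\end{proof}

The next theorem says that the relative entropy can be expanded term by term along tame functionals, although they are unbounded perturbations of the state. The proof is given in Appendix \ref{app:entropy}.

\begin{theorem}\label{th:abstract}
For every $(\cR,\Omega)$ there are symmetric real $n$-linear forms $E_n$ on $\T(\cR)$, $n\ge2$, with the following properties.
\begin{itemize}
\item[$(1)$] They are invariant under the automorphisms of $\cR$ which preserve $\omega$, and
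\begin{equation}\label{eq:E2}
E_2(\xi,\eta)=\frac\pi4\int_\R\frac{\langle\xi,\Delta^{\rmi t}\eta\rangle}{\cosh^2\pi t}\rmd t .
\end{equation}
This formula defines a bounded positive definite form on all of $\H_0$.
\item[$(2)$] Let $0<h_1<h_2<\dots$ tend to infinity and let $\tau_j\in\T(\cR)$. Suppose that, for small $y>0$, we are given $\xi_y\in\H_0$ with $\Omega+\xi_y\in\cP$ and $\xi_y\sim\sum_jy^{h_j}\tau_j$. Then
\[
F(\xi_y)\sim\sum_{n\ge2}\ \sum_{j_1,\dots,j_n}E_n(\tau_{j_1},\dots,\tau_{j_n})\,y^{h_{j_1}+\dots+h_{j_n}} .
\]
\end{itemize}
\end{theorem}

\section{The long-distance expansion}\label{sec:exp}

Throughout this section, $\A$ is a graded-local conformal net satisfying $(T)$.

\subsection*{The operator product expansion}

Let $v$ run through a homogeneous orthonormal basis of $\ker(L_0-h_j)$, and put
\[
\tau_j:=\sum_vJv\otimes v,\qquad \xi_y:=\sum_jy^{h_j}\tau_j .
\]
The $\tau_j$ are mutually orthogonal, with $\|\tau_j\|^2=d_j$. So the series converges for $y^2\le y_0$, and $\xi_y\sim\sum_jy^{h_j}\tau_j$ because
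\[
\sum_{h_j\ge A}d_jy^{2h_j}\le(y^2/y_0)^A\chi(y_0).
\]

\begin{lemma}\label{lem:OPE}
For $y^2\le y_0$, the state $\omega_y$ extends to the normal state $\tilde\omega+\phi_{\xi_y}$ on $\M$. Moreover, $\tau_j\in\T(\M)$ for every $j$.
\end{lemma}

\begin{proof}
Let $v$ run through an orthonormal basis of $\H$ consisting of $\Omega$ and the above vectors, with eigenvalues $h_v$. By \eqref{eq:BDL} and \eqref{eq:product},
\begin{align*}
\omega_y(a\gt c)&=\langle\Delta^{1/4}\alpha_y(a^*)\Omega,\Delta^{-1/4}c\Omega\rangle=\langle y^{L_0}J\iota(a),\iota^c(c)\rangle\\
&=\sum_vy^{h_v}\langle Jv,\iota(a)\rangle\langle v,\iota^c(c)\rangle=\langle\tilde\Omega+\xi_y,\tilde\iota(a\gt c)\rangle .
\end{align*}
So $\omega_y$ has the stated normal extension, which is positive by Kaplansky's density theorem. In particular $\xi_y$ is invariant under the modular conjugation of $\M$ for all small $y$, and hence so is every $\tau_j$. Clearly $\tau_j\perp\tilde\Omega$.

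By Proposition \ref{prop:tame}, we can approximate $Jv$ by $\iota(a_\lambda)$ and $v$ by $\iota^c(c_\lambda)$, with $\|a_\lambda\|,\|c_\lambda\|\le\lambda$ and errors $O(\lambda^{-m})$ for all $m$. We may replace $c_\lambda$ by its homogeneous part of the same degree as $v$. Then $\|a_\lambda\gt c_\lambda\|\le\lambda^2$, and \eqref{eq:product} shows that $Jv\otimes v$ is tame for $\M$. Hence so is the finite sum $\tau_j$.
\end{proof}

\subsection*{Two balls}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\A$ be a graded-local conformal net, in any dimension, satisfying $(T)$. Then:
\begin{itemize}
\item[$(1)$] The mutual information has the complete asymptotic expansion
\[
I(y)\sim\sum_{n\ge2}\ \sum_{j_1,\dots,j_n}E_n(\tau_{j_1},\dots,\tau_{j_n})\,y^{h_{j_1}+\dots+h_{j_n}} .
\]
\item[$(2)$] The terms with $n=2$ form the expansion of
\begin{equation}\label{eq:I2}
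I_2(y):=\frac\pi4\int_\R\frac{\chi(q^2)-1}{\cosh^2\pi t}\rmd t ,
\end{equation}
where $q=q(y,t)\in(0,y]$ is defined by
\[
q^{1/2}+q^{-1/2}=(y^{1/2}+y^{-1/2})\cosh\pi t .
\]
In particular, $I(y)=I_2(y)+O(y^{3h_1})$.
\item[$(3)$] With $s:=\min\{3h_1,h_1+h_2\}>2h_1$,
\[
I(y)=d_1\,\frac{\sqrt\pi}{4}\,\frac{\Gamma(2h_1+1)}{\Gamma(2h_1+\frac32)}\;y^{2h_1}+O(y^{s}).
\]
Thus, by \eqref{eq:y}, the prediction \eqref{eq:prediction} holds.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem:OPE} we have $I(y)=F(\xi_y)$, and Theorem \ref{th:abstract} applies to $(\M,\tilde\Omega)$.

(2) Since $E_2$ is bounded, the terms with $n=2$ form the expansion of $E_2(\xi_y,\xi_y)$. We have to identify this quantity with $I_2(y)$. As $J$ commutes with $\Delta^{\rmi t}$, we have $\langle Jv,\Delta^{\rmi t}Jw\rangle=\langle w,\Delta^{-\rmi t}v\rangle$. Summing over the full basis gives
\[
1+\langle\xi_y,\tilde\Delta^{\rmi t}\xi_y\rangle=\sum_{v,w}y^{h_v+h_w}\langle w,\Delta^{-\rmi t}v\rangle\langle v,\Delta^{-\rmi t}w\rangle=\tr(X^2),
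\]
where $X:=y^{L_0}\Delta^{-\rmi t}$ is a Hilbert--Schmidt operator.

Under the M\"obius group of the time axis, $\Omega^\perp$ is a direct sum of irreducible lowest weight representations. Realize one of them, of lowest weight $h$, on holomorphic functions on the unit disc. There $X$ acts as $u\mapsto(g')^h\,u\circ g$, where, up to conjugation by a rotation,
\[
g(z)=\frac{yz\cosh\pi t+\sinh\pi t}{yz\sinh\pi t+\cosh\pi t}.
\]
This map sends the closed disc into the open disc, and it has a real fixed point $z_0$ there. Its matrix in $\operatorname{SL}(2,\R)$ has trace $(y^{1/2}+y^{-1/2})\cosh\pi t$, so $g'(z_0)=q$.

The functions vanishing to order at least $k$ at $z_0$ form a closed $X$-invariant subspace of codimension $k$. These subspaces decrease to zero, and $X$ acts on the successive quotients as $q^{h+k}$. In an adapted orthonormal basis, $X^2$ is thus triangular with diagonal entries $q^{2(h+k)}$, $k\ge0$. Adding up all irreducible summands, we get $\tr(X^2)=\chi(q^2)$. Now \eqref{eq:E2} gives \eqref{eq:I2}.

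(3) By (1), all terms other than the first one have exponent at least $s$. The first coefficient is the limit of $y^{-2h_1}I_2(y)$. We have $q\le y$ and $q/y\to\cosh^{-2}\pi t$, so by dominated convergence this limit is
\[
\frac{\pi d_1}4\int_\R\frac{\rmd t}{(\cosh\pi t)^{4h_1+2}}=d_1\,\frac{\sqrt\pi}{4}\,\frac{\Gamma(2h_1+1)}{\Gamma(2h_1+\frac32)} .\qedhere
\]
\end{proof}

Formula \eqref{eq:I2} is a rigorous counterpart of the resummation of the two-copy sector of the replica expansion, which is studied in \cite{ACGP}.

\subsection*{Regions of arbitrary shape}

Let $O_1\subset O$ and $O_2\subset O'$ be nonempty open sets, and let $\A(O_i)$ be generated by the algebras of the double cones contained in $O_i$. Let $\cN\subset\M$ be generated by the operators $a\gt c$ with $a\in\A(O_1)$ and $c\in\A(O_2)$. The mutual information $I(yO_1,O_2)$ is the relative entropy of the restrictions of $\omega_y$ and $\tilde\omega$ to $\cN$.

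\begin{proposition}
The function $I(yO_1,O_2)$ has a complete asymptotic expansion with the same exponents as in Theorem \ref{th:main}. The coefficient of $y^{2h_1}$ is strictly positive.
\end{proposition}

\begin{proof}
The vector $\tilde\Omega$ is cyclic and separating for $\cN$. We have $\tilde\Delta\le\Delta_\cN$ as quadratic forms, and the square root is operator monotone. So $\iota_\cN(x)\mapsto\tilde\iota(x)$ extends to a contraction $W$. The restriction of $\phi_\xi$ to $\cN$ is the functional belonging to $W^*\xi$.

Domination by a multiple of the state passes to subalgebras. By \eqref{eq:domination}, $W^*$ therefore maps truncations to truncations, and hence $\T(\M)$ into $\T(\cN)$. So Theorem \ref{th:abstract} applies to $W^*\xi_y$. The leading coefficient is $E_2(W^*\tau_1,W^*\tau_1)$, computed for $\cN$, and it is strictly positive if $W$ has dense range.

The conformal symmetries of $O$ act transitively on $O$. Thus $O_1\supset g(uO)$ for one such symmetry $g$ and some $0<u<1$. Since $U(g)$ commutes with $\Delta$, the set $\iota(\A(O_1))$ contains $U(g)u^{L_0}\iota(M)$, which is dense. The same holds for $\iota^c(\A(O_2))$, because $O$ and $O'$ are exchanged by a conformal transformation. By \eqref{eq:product}, $W$ has dense range.
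\end{proof}

\subsection*{Examples}

We express the results in terms of the cross ratio $x=4y/(1+y)^2$.

(1) For the complex chiral free fermion, $h_1=\frac12$ and $d_1=2$, so $I=x/6+o(x)$. This agrees with the exact formula $-\frac16\log(1-x)$ of \cite{LX}.

(2) For the $\operatorname{U}(1)$-current net, $h_1=d_1=1$. Changing the sign of the current in the first tensor factor sends $\tau_1$ to $-\tau_1$, so $E_3(\tau_1,\tau_1,\tau_1)=0$. Inserting $q^2=y^2\cosh^{-4}(\pi t)\,(1-4y\tanh^2\pi t+O(y^2))$ into \eqref{eq:I2}, we find
\[
I=\tfrac4{15}y^2-\tfrac{16}{105}y^3+O(y^4)=\tfrac1{60}x^2+\tfrac1{70}x^3+O(x^4).
\]

(3) For a local net over $S^1$ with $h_1=2$, we get $I=d_1x^4/1260+O(x^5)$. This covers all Virasoro nets, with $d_1=1$ whatever the central charge, and the Moonshine net, with $d_1=196884$.

\section{Growth of the coefficients for local conformal nets over $S^1$}\label{sec:S1}

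In this section $\A$ is a local diffeomorphism-covariant net over $S^1$. Then $\chi(q)<\infty$ for all $q<1$ by \cite[Th.~B]{HT2}, so Theorem \ref{th:main} holds without any hypothesis. The spectrum of $L_0$ consists of integers, and hence
\[
I(y)\sim\sum_{n\ge2}c_ny^n .
\]
We put $c_0=c_1=0$ and $\H_h:=\ker(L_0-h)$ for $h\ge1$. The letter $C$ stands for positive constants which depend only on $\A$ and may change from line to line.

\begin{theorem}\label{th:gevrey}
For every local diffeomorphism-covariant net over $S^1$ there is $C$ such that
\begin{equation}\label{eq:gevrey}
\Big|I(y)-\sum_{n<N}c_ny^n\Big|\le C^N(2N)!\;y^N,\qquad N\ge1,\ \ 0<y\le1/C .
\end{equation}
In particular $|c_N|\le C^N(2N)!$. Moreover, there is $\kappa>0$ such that the series truncated at $N=\lfloor\kappa y^{-1/2}\rfloor$ differs from $I(y)$ by $O(\rme^{-\kappa/\sqrt y})$.
\end{theorem}

We need the following quantitative form of Proposition \ref{prop:tame}, whose proof is postponed to Appendix \ref{app:proofs}.

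\begin{proposition}\label{prop:sharp}
For all integers $h\ge1$ and $k\ge2$ and every unit vector $v\in\H_h$, there is $b\in M$ with
\[
\|b\|\le(Ck)^h,\qquad\|\iota(b)-v\|\le(Ck)^h\rme^{-k}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:gevrey}]
We label the vectors $\tau_j$ by the eigenvalue $h$. For each basis vector $v\in\H_h$, let $b_v$ approximate $Jv$ as in Proposition \ref{prop:sharp}. Apply \eqref{eq:realpart} to $\sum_vb_v\otimes Jb_vJ$. Since $\dim\H_h\le C^h$, we obtain a constant $C_1\ge1$ and elements $\beta_{h,k}\in\M_0$ with
\[
\|\beta_{h,k}\|\le(C_1k)^{2h},\qquad\|\tilde\iota(\beta_{h,k})-\tau_h\|\le(C_1k)^{2h}\rme^{-k}.
\]
Put $r_k:=1/(8C_1^2k^2)$. For complex $y$ with $|y|\le2r_k$, the series $\beta_k(y):=\sum_{h\ge1}y^h\beta_{h,k}$ converges and has norm at most $\frac13$. With the polynomials $F_n$ of Lemma \ref{lem:bounded}, the function
\[
\Phi_k(y):=\sum_{n\ge2}F_n(\beta_k(y))
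\]
is holomorphic for $|y|<2r_k$ and bounded by $\frac16$. For $0<y\le2r_k$ it equals $F(\tilde\iota(\beta_k(y)))$, and $\|\tilde\iota(\beta_k(y))-\xi_y\|\le\frac13\rme^{-k}$. So Lemma \ref{lem:continuity} gives
\begin{equation}\label{eq:approx}
|I(y)-\Phi_k(y)|\le3\rme^{-k/2},\qquad0<y\le2r_k .
\end{equation}

Let $g_1:=\Phi_2$ and $g_k:=\Phi_{k+1}-\Phi_k$ for $k\ge2$. By \eqref{eq:approx} and the two-constants estimate \eqref{eq:twoconst}, we have $|g_k|\le6\rme^{-\theta k/2}$ on the disc $|y|\le r_{k+1}$. The Taylor coefficients of $g_k$ therefore satisfy
\[
|g_{k,n}|\le6\rme^{-\theta k/2}\,r_{k+1}^{-n},
\]
and the series $c_n':=\sum_kg_{k,n}$ converge.

Given $0<y\le r_2/2$, let $K\ge2$ be the largest integer with $y\le r_K/2$. Since $\Phi_K=\sum_{k<K}g_k$,
\begin{multline*}
I(y)-\sum_{n<N}c_n'y^n=\big(I(y)-\Phi_K(y)\big)\\
+\sum_{k<K}\sum_{n\ge N}g_{k,n}y^n-\sum_{k\ge K}\sum_{n<N}g_{k,n}y^n .
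\end{multline*}
For $k<K$ we have $2y/r_{k+1}\le1$, and for $k\ge K$ we have $2y/r_{k+1}>1$. In both cases the inner sum is bounded by $12N\rme^{-\theta k/2}(2y/r_{k+1})^N$. By \eqref{eq:approx}, the first term obeys the same bound with $k=K$. Altogether we get at most
\[
24N\,(16C_1^2y)^N\sum_{k\ge1}\rme^{-\theta k/2}(k+1)^{2N}\le C^N(2N)!\,y^N .
\]
Asymptotic expansions are unique, so $c_n'=c_n$, and \eqref{eq:gevrey} is proved. Dividing by $y^N$ and letting $y\downarrow0$ bounds $c_N$. Finally, the right-hand side of \eqref{eq:gevrey} is at most $(4CN^2y)^N$, which is at most $\rme^{-N}$ if $4\rme CN^2y\le1$.
\end{proof}

\appendix

\section{The relative entropy of tame perturbations}\label{app:entropy}

We return to a general pair $(\cR,\Omega)$. For $b\in\cR$ and $t>0$ put $b':=Jb^*J\in\cR'$ and $G_t:=(\Delta+t)^{-1}$. For $n\ge2$ define
\[
F_n(b):=(-1)^n\int_0^\infty t^{n-2}\,\big\langle b'^*\Omega,\,G_t(b'G_t)^{n-2}\,b'\Omega\big\rangle\,\frac{\rmd t}{(1+t)^2}.
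\]

\begin{lemma}\label{lem:bounded}
$F_n$ is a continuous homogeneous polynomial of degree $n$ on the complex Banach space $\cR$, with $|F_n(b)|\le\|b\|^n$. It is real on $\cR_0$. For $b\in\cR_0$ we have:
\begin{itemize}
\item[$(1)$] $F(\iota(b))=\sum_{n\ge2}F_n(b)$ if $\|b\|<1$;
\item[$(2)$] $F_2(b)=\frac12\langle\iota(b),\mu(\log\Delta)\iota(b)\rangle$, where
\[
\mu(s):=\frac{s/2}{\sinh(s/2)}=\frac\pi2\int_\R\frac{\rme^{\rmi st}}{\cosh^2\pi t}\rmd t\in(0,1];
\]
\item[$(3)$] $F(\iota(b))\le\|\iota(b)\|^2$ if $b\ge-\frac12\unit$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $b\mapsto b'$ is linear and isometric. We have $\|tG_t^{1/2}b'G_t^{1/2}\|\le\|b\|$ and
\[
\|G_t^{1/2}b'\Omega\|\le\|\Delta^{-1/2}b'\Omega\|=\|b'^*\Omega\|\le\|b\|,
\]
and likewise for $b'^*$. This proves the first statements.

Let $b\in\cR_0$ be such that $B:=\unit+b'$ is positive and invertible. Then $\omega+\phi_{\iota(b)}$ is the vector state of the cyclic and separating unit vector $\Psi:=B^{1/2}\Omega$. The relative Tomita operator $a\Psi\mapsto a^*\Omega$ has closure $J\Delta^{1/2}B^{-1/2}$. So the relative modular operator is $\Lambda:=B^{-1/2}\Delta B^{-1/2}$, and by definition $F(\iota(b))=-\langle\Psi,\log\Lambda\,\Psi\rangle$. We have
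\[
\langle\Psi,\Lambda\Psi\rangle=1,\qquad(\Lambda-\unit)\Psi=-B^{-1/2}b'\Omega,
\]
and, for $\ell>0$,
\begin{equation}\label{eq:log}
\ell-1-\log\ell=\int_0^\infty\frac{(\ell-1)^2}{\ell+t}\,\frac{\rmd t}{(1+t)^2}.
\end{equation}
Since $B^{-1/2}(\Lambda+t)^{-1}B^{-1/2}=(\Delta+tB)^{-1}$, the spectral theorem gives
\begin{equation}\label{eq:resolvent}
F(\iota(b))=\int_0^\infty\big\langle b'\Omega,(\Delta+t+tb')^{-1}b'\Omega\big\rangle\,\frac{\rmd t}{(1+t)^2}.
\end{equation}
Statement (1) follows by expanding the resolvent in a Neumann series.

For (2), note that $b'\Omega=\Delta^{1/4}\iota(b)$. By \eqref{eq:log}, $F_2(b)$ is the integral of the function
\[
p(\ell):=\ell^{1/2}\,\frac{\ell-1-\log\ell}{(\ell-1)^2}
\]
against the spectral measure of $\Delta$ in $\iota(b)$. This measure is invariant under $\ell\mapsto1/\ell$, because $J\iota(b)=\iota(b)$. Moreover $p(\ell)+p(1/\ell)=\mu(\log\ell)$, and (2) follows.

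For (3), $B\ge\frac12\unit$ implies $(\Delta+tB)^{-1}\le2G_t$. So \eqref{eq:resolvent} and (2) give $F(\iota(b))\le2F_2(b)\le\|\iota(b)\|^2$.
\end{proof}

The next lemma shows that the rest left over by a truncation is harmless. Its proof uses the method of Alicki and Fannes in the form given by Winter \cite{Win}.

\begin{lemma}\label{lem:continuity}
Let $\xi_1,\xi_2\in\H_0$ satisfy $\Omega+\xi_i\in\cP$ and $\|\xi_1-\xi_2\|\le1$, and assume $F(\xi_2)<\infty$. Then
\[
|F(\xi_1)-F(\xi_2)|\le5\,\|\xi_1-\xi_2\|^{1/2}.
\]
\end{lemma}

\begin{proof}
(1) \emph{Claim: if $\zeta\in\H_0$ and $\frac12\Omega+\zeta\in\cP$, then $F(\zeta)\le\|\zeta\|^2$.} Write $\frac12\Omega+\zeta=\lim\iota(a_k)$, with $a_k\ge0$ and $\omega(a_k)=\frac12$. Apply Lemma \ref{lem:bounded}(3) to $a_k-\frac12\unit$, and use the lower semicontinuity of the relative entropy.

(2) \emph{Decomposition of the difference.} Put $\eta:=\xi_1-\xi_2$, which we may assume to be nonzero. Write $\eta=\eta_+-\eta_-$ with orthogonal $\eta_\pm\in\cP$. The number $m:=\langle\Omega,\eta_+\rangle=\langle\Omega,\eta_-\rangle$ lies in $[0,\|\eta\|]$. Put
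\[
\eps:=m+\|\eta\|,\qquad\zeta_\pm:=(\eta_\pm-m\Omega)/\eps\in\H_0 .
\]
Then $\|\zeta_\pm\|\le1$, and $\frac12\Omega+\zeta_\pm\in\cP$ because $m/\eps\le\frac12$. So $F(\zeta_\pm)\le1$ by (1). Furthermore,
\[
\xi:=\frac{\xi_1+\eps\zeta_-}{1+\eps}=\frac{\xi_2+\eps\zeta_+}{1+\eps}.
\]

(3) \emph{Convexity and almost concavity.} For a convex combination $\psi=\sum_ip_i\psi_i$ of normal states, Donald's identity \cite[Ch.~5]{OP} states that
\[
\sum_ip_iS(\psi_i\|\omega)=S(\psi\|\omega)+\sum_ip_iS(\psi_i\|\psi).
\]
Here $0\le S(\psi_i\|\psi)\le-\log p_i$. For two states with weights $p$ and $1-p$, the last sum thus lies between $0$ and $2\sqrt{p(1-p)}$. We apply this to both decompositions of $\xi$, with $p=\eps/(1+\eps)$, and use $F\ge0$:
\[
F(\xi_1)-2\sqrt\eps\ \le\ (1+\eps)F(\xi)\ \le\ F(\xi_2)+\eps .
\]
The same holds with $\xi_1$ and $\xi_2$ exchanged. Since $\eps\le2\|\eta\|$ and $\|\eta\|\le1$, the lemma follows.
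\end{proof}

We shall use the two-constants theorem in the following form. There is an absolute constant $\theta\in(0,1)$ such that, for $g$ holomorphic on $|z|<2$ with $|g|\le1$,
\begin{equation}\label{eq:twoconst}
|g|\le\eps\ \text{ on }(0,1]\qquad\Longrightarrow\qquad|g|\le\eps^\theta\ \text{ on }\{|z|\le1\}.
\end{equation}
One can take for $\theta$ the minimum, over the closed unit disc, of the harmonic measure of $[0,1]$ in the slit disc of radius $2$.

\begin{proof}[Proof of Theorem \ref{th:abstract}]
(1) \emph{H\"older continuity of $F_n$.} Let $b,c\in\cR_0$ have norm at most $\frac14$. The function
\[
g(z):=\sum_{n\ge2}z^n\big(F_n(b)-F_n(c)\big)
\]
is holomorphic and bounded by $1$ for $|z|<2$. On $(0,1]$ it equals $F(\iota(zb))-F(\iota(zc))$, so it is bounded there by $5\|\iota(b-c)\|^{1/2}$, according to Lemma \ref{lem:continuity}. Now apply \eqref{eq:twoconst} and Cauchy's inequality. By homogeneity we obtain, for all $b,c\in\cR_0$ of norm at most $\lambda$,
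\begin{equation}\label{eq:holder}
|F_n(b)-F_n(c)|\le5\,(4\lambda)^{n-\theta/2}\,\|\iota(b-c)\|^{\theta/2}.
\end{equation}

(2) \emph{Definition of $E_n$.} Let $(b_\lambda)$ be a truncation of $\xi\in\T(\cR)$. By \eqref{eq:holder}, $F_n(b_{\lambda'})-F_n(b_\lambda)=O(\lambda^{-m})$ for every $m$, uniformly for $\lambda\le\lambda'\le2\lambda$. Summing over dyadic steps, we see that $F_n(b_\lambda)$ converges, with error $O(\lambda^{-m})$ for every $m$. Again by \eqref{eq:holder}, the limit does not depend on the truncation.

Let $\check F_n$ be the symmetric real $n$-linear form on $\cR_0$ obtained from $F_n$ by polarization. A real linear combination of truncations is a truncation of the corresponding combination of vectors. By the polarization formula, there is therefore a symmetric $n$-linear form $E_n$ on $\T(\cR)$ such that
\begin{equation}\label{eq:En}
\check F_n(b_{1,\lambda},\dots,b_{n,\lambda})=E_n(\xi_1,\dots,\xi_n)+O(\lambda^{-m})
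\end{equation}
for every $m$ and all truncations $(b_{i,\lambda})$ of $\xi_i\in\T(\cR)$. The invariance under automorphisms is clear from the construction. Formula \eqref{eq:E2}, boundedness and positive definiteness follow from Lemma \ref{lem:bounded}(2).

(3) \emph{The expansion.} Fix $A>0$ and truncations $(b_{j,\lambda})$ of the vectors $\tau_j$. Put
\[
\lambda:=y^{-h_1/2},\qquad b(y):=\sum_{h_j<2A}y^{h_j}b_{j,\lambda}\in\cR_0 .
\]
Then $\|b(y)\|=O(y^{h_1/2})$ and $\|\iota(b(y))-\xi_y\|=O(y^{2A})$. In particular, $\omega+\phi_{\iota(b(y))}$ is a state for small $y$. Choose an integer $N\ge2A/h_1$. Lemmata \ref{lem:continuity} and \ref{lem:bounded} give
\[
F(\xi_y)=F\big(\iota(b(y))\big)+O(y^A)=\sum_{n=2}^NF_n(b(y))+O(y^A).
\]
We expand each $F_n(b(y))$ by multilinearity. By \eqref{eq:En}, we may replace $\check F_n(b_{j_1,\lambda},\dots,b_{j_n,\lambda})$ by $E_n(\tau_{j_1},\dots,\tau_{j_n})$ at the cost of an error $O(y^A)$. The resulting finite sum contains every term of the stated series with exponent smaller than $A$. Its other terms are $O(y^A)$.
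\end{proof}

\section{Some technical proofs}\label{app:proofs}

We keep the setting of Section \ref{sec:S1} and prove Proposition \ref{prop:sharp}. In the circle picture, $M$ is the algebra of the half-circle $S_+:=\{\rme^{\rmi\vartheta}:|\vartheta|<\pi/2\}$. Let $\Pi_h$ be the projection onto $\H_h$. We use two recent results.
\begin{itemize}
\item[$(V_1)$] The finite energy vectors form a simple unitary vertex operator algebra $V$ which is strongly local in the sense of \cite{CKLW}, and $\A$ is the associated net. This is \cite[Th.~A]{HT1} together with \cite[Th.~B]{HT2} and \cite[Th.~5.10]{HT3}. In particular, the closed smeared fields $Y(v,f)$ and their adjoints preserve the smooth vectors for $L_0$, and $Y(v,f)$ is affiliated with $M$ if $\operatorname{supp}f\subset S_+$.
\item[$(V_2)$] There are constants $K,R$ such that
\[
\|Y(3^{-L_0}v,\tfrac23)u\|\le K\|R^{L_0}u\|\,\|v\|,\qquad u,v\in V,
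\]
by \cite[Th.~1.2]{WY}.
\end{itemize}
For $v$ of weight $j\ge1$ we write $Y(v,z)=\sum_nv_nz^{-n-j}$ and $Y(v,f)=\sum_n\hat f_nv_n$. If $u$ has weight $p$, then $v_nu$ has weight $p'=p-n$. Taking homogeneous components in $(V_2)$ gives
\begin{equation}\label{eq:modes}
\|v_nu\|\le C^{j+p+p'}\|v\|\,\|u\| .
\end{equation}

\begin{lemma}\label{lem:RS}
For all $h\ge1$ and $w\in\H_h$ there is $a\in M$ with $\Pi_h\iota(a)=w$ and $\|a\|\le C^h\|w\|$.
\end{lemma}

\begin{proof}
The set $\Pi_h\iota(M_1)\subset\H_h$ is compact, convex and balanced. By the Hahn--Banach theorem it suffices to find, for every unit vector $w\in\H_h$, an element $a\in M_1$ with $|\langle w,\iota(a)\rangle|\ge C^{-h}$.

(1) \emph{Choice of a field.} The vector $w$ is an orthogonal sum of vectors $L_{-1}^{h-j}u_j$, with $u_j$ quasi-primary of weight $j=1,\dots,h$. One of these summands has norm at least $h^{-1/2}$. For this $j$, put $v:=u_j/\|u_j\|$ and $l:=h-j$. Since $\|L_{-1}^lv\|\ge l!$, we have
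\[
|\langle w,L_{-1}^lv\rangle|\ge h^{-1/2}\,l! .
\]
Let $f\ge0$ be the convolution of a smooth bump function supported in $[\frac{5\pi}{24},\frac{7\pi}{24}]$ with $8h$ indicator functions of centred intervals of length $1/(40h)$, normalized by $\hat f_0=1$. (This is a cutoff of Ehrenpreis type.) Then $f$ is smooth and supported in $[\frac\pi6,\frac\pi3]$, and
\begin{equation}\label{eq:fhat}
|\hat f_m|\le\min\{1,80h/|m|\}^{8h}\le C^h(1+|m|/h)^{-8h}.
\end{equation}
Let $X:=Y(v,f)$. It is affiliated with $M$, and $\Omega\in\dom X\cap\dom X^*$. Hence $X\Omega\in\dom\Delta^{1/2}$ and $J\Delta^{1/2}X\Omega=X^*\Omega$.

(2) \emph{Claim: $|\langle w,\Delta^{1/4}X\Omega\rangle|\ge8^{-h}$.} We have $Y(v,z)\Omega=\rme^{zL_{-1}}v$, and $v$ is quasi-primary. With $z=\rme^{\rmi\vartheta}$, M\"obius covariance therefore gives
\[
\langle w,\Delta^{\rmi t}X\Omega\rangle=\frac{\langle w,L_{-1}^lv\rangle}{l!}\int f(\vartheta)\,\big(zg_t'(z)\big)^j\,g_t(z)^l\,\frac{\rmd\vartheta}{2\pi},
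\]
where $g_t$ is the modular flow of $S_+$. Both sides continue analytically to $t=-\rmi/4$, where $g_t(z)=(z-1)/(z+1)$. There the integrand becomes
\[
f(\vartheta)\,\big(2\cos^2\tfrac\vartheta2\big)^{-j}\,\big(\rmi\tan\tfrac\vartheta2\big)^l .
\]
It has constant phase, and its modulus is at least $4^{-h}f(\vartheta)$. Since $h^{-1/2}\ge2^{-h}$, the claim follows.

(3) \emph{Claim: $\|X^*X\Omega\|\le C^h$ and $\|X^*\Omega\|\le C^h$.} There is a quasi-primary unit vector $v^\sharp$ of weight $j$ with $(v_n)^*\supset v^\sharp_{-n}$. Consider any vacuum four-point function $G$ of the fields of $v$ and $v^\sharp$. For $|z_1|>\dots>|z_4|>0$ it has the expansion
\[
G(z)=(z_1z_2z_3z_4)^{-j}\sum_{p_1,p_2,p_3\ge0}G_p\,\Big(\frac{z_2}{z_1}\Big)^{p_1}\Big(\frac{z_3}{z_2}\Big)^{p_2}\Big(\frac{z_4}{z_3}\Big)^{p_3},
\]
where the $p_i$ are the intermediate weights. By locality,
\[
G(z)=Q(z)\prod_{i<i'}(z_i-z_{i'})^{-2j},
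\]
with a homogeneous polynomial $Q$ of degree $8j$.

Write $|p|:=p_1+p_2+p_3$. By \eqref{eq:modes}, $|G_p|\le C^{j+|p|}$. So $|G|\le C^j$ on the torus $|z_i|=\rho^i$, for a sufficiently small $\rho>0$ depending only on $\A$. It follows that all coefficients of $Q$ are bounded by $C^j$, and then that $|Q|\le C^j$ on the unit polydisc. On the torus $|z_i|=\rme^{-i\eps}$, $i=1,\dots,4$, with $0<\eps\le1$, we thus have $|G|\le C^j\eps^{-12j}$. Cauchy's inequality with $\eps=h/(h+|p|)$ yields
\[
|G_p|\le C^j\eps^{-12j}\rme^{\eps|p|}\le C^h(1+|p|/h)^{12h}.
\]
The number $\|v^\sharp_{-m}v_n\Omega\|^2$ is either zero or such a coefficient, with $|p|\le3(|m|+|n|)$. Hence
\[
\|v^\sharp_{-m}v_n\Omega\|\le C^h(1+|m|/h)^{6h}(1+|n|/h)^{6h}.
\]
Now use \eqref{eq:fhat} and $(1+|m|/h)^{-2h}\le(1+|m|)^{-2}$. This gives
\[
\|X^*X\Omega\|\le\sum_{m,n}|\hat f_m|\,|\hat f_n|\,\|v^\sharp_{-m}v_n\Omega\|\le C^h .
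\]
In the same way, $\|X^*\Omega\|^2\le\|XX^*\Omega\|\le C^h$.

(4) \emph{Spectral truncation.} Let $e\in M$ be the spectral projection of $|X|$ for $[0,\lambda]$, so that $Xe\in\lambda M_1$. The vector $\eta:=X\Omega-Xe\Omega$ satisfies
\[
\|\eta\|\le\lambda^{-1}\|X^*X\Omega\|,\qquad\|\Delta^{1/2}\eta\|=\|(\unit-e)X^*\Omega\|\le\|X^*\Omega\| .
\]
By (3), $\|\Delta^{1/4}\eta\|^2\le\|\eta\|\,\|\Delta^{1/2}\eta\|\le C^h/\lambda$. We can therefore choose $\lambda\le C^h$ such that $\|\Delta^{1/4}\eta\|\le\frac128^{-h}$. By (2), $a:=Xe/\lambda$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Choose $a\in M$ with $\Pi_h\iota(a)=v$ and $\|a\|\le C^h$, by Lemma \ref{lem:RS}. The set $\mathcal K:=\iota(\|a\|M_1)$ is closed, convex and balanced. We shall extract $v$ from the function $y\mapsto y^{L_0}\iota(a)$ by classical polynomial approximation, cf.\ \cite{DL}. Fredenhagen and J\"or\ss\ \cite{FJ} obtain pointlike fields from a related scaling limit.

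(1) \emph{Claim: $y^{L_0}\iota(a)\in\mathcal K$ for all $y\in[-1,1]$.} For $y\ge0$ this follows from \eqref{eq:BDL}. The rotation $u:=(-1)^{L_0}$ exchanges $M$ and $M'$, and so it inverts $\Delta$. For $b\in M$, the operator $b^{\mathsf T}:=uJb^*Ju$ lies in $M$ and has the same norm as $b$. Moreover,
\[
\iota(b^{\mathsf T})=\Delta^{1/4}u\Delta^{1/2}b\Omega=u\,\iota(b).
\]
Thus $u\mathcal K=\mathcal K$, which gives the claim for $y<0$.

(2) \emph{Polynomial approximation.} The function $G(z):=(z/2)^{L_0}\iota(a)$ is holomorphic for $|z|<2$ and bounded there by $\|a\|$. Its $h$-th Taylor coefficient is $2^{-h}v$. The ellipse with foci $\pm1$ whose semiaxes add up to $\rme$ lies in this disc. So the Chebyshev expansion $G=\sum_n\gamma_nT_n$ satisfies $\|\gamma_n\|\le2\|a\|\rme^{-n}$.

Let $P:=\sum_nw_n\gamma_nT_n$ be its de la Vall\'ee Poussin mean. Here $0\le w_n\le1$, with $w_n=1$ for $n\le k$ and $w_n=0$ for $n\ge2k$. The function $P(\cos\vartheta)$ is the convolution of $G(\cos\vartheta)$ with a kernel of $L^1$-norm at most $3$. By (1), $P([-1,1])\subset3\mathcal K$.

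(3) \emph{The $h$-th coefficient.} Consider a scalar polynomial of degree at most $n$ which is bounded by $1$ on $[-1,1]$. By Bernstein's inequality, it is bounded by $(r+\sqrt{1+r^2})^n\le\rme^{nr}$ on $|z|=r$. Taking $r=1/k$, we see that its $h$-th coefficient has modulus at most $k^h\rme^{n/k}$.

We apply this to the polynomials $\langle\zeta,P(\cdot)\rangle$, $\zeta\in\H$. By the Hahn--Banach theorem, the $h$-th coefficient $P_h$ of $P$ lies in $3\rme^2k^h\mathcal K$. We also apply it to the polynomials $T_n$ and obtain, for $k\ge2$,
\[
\|2^{-h}v-P_h\|\le2\|a\|\,k^h\sum_{n>k}\rme^{-n+n/k}\le9\|a\|\,k^h\rme^{-k}.
\]
Thus $2^hP_h=\iota(b)$ for an element $b\in M$ with the required properties.
\end{proof}

\end{document}
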